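# THE GLOBAL PRODUCT THEOREM FOR VERONESE WEBS OF EVEN DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a closed manifold of dimension $2k\ge 8$ carrying a $C^\infty$ Veronese web is finitely covered by the torus or by $S^1\times S^{2k-1}$. More precisely, on the universal covering the web has a global first integral which is holomorphic in the spectral parameter. Its values at any $k$ points of the upper half-plane identify this covering with $\mathbb C^k$ or $\mathbb C^k-\{0\}$. No flatness, analyticity or topological hypothesis is made.

In these dimensions, this determines up to finite coverings the closed manifolds which are the space of Liouville leaves of a bihamiltonian structure in general position.

## Introduction

A bihamiltonian structure is a pair of Poisson structures $(\Lambda,\Lambda_1)$ whose sum is again Poisson (Magri [Ma]). At each point the pair splits into Kronecker blocks and a symplectic part [GZ2]. Turiel [T2] showed that this splitting holds on a neighbourhood of a regular point, in the analytic category and under a necessary condition on the eigenvalues, and that it may fail in class $C^\infty$. The symplectic factor being known, one is left with the Kronecker one.

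Its basic instance is the structure *in general position* in dimension $2n-1$, which has a single Kronecker block. By Gelfand and Zakharevich [GZ1], its symplectic foliations intersect in a foliation of dimension $n-1$, the *axis*, whose leaves are the Liouville leaves. The local quotient by the axis carries a *Veronese web*, which locally determines the structure [GZ1, T1]. Such webs depend locally on arbitrary functions [Z].

The corresponding global problem, whose study was begun by Rigal [R], is to decide which closed manifolds can carry these objects. For *flat* webs Fried's theorem on similarity manifolds [F] gives the answer. In dimension three the non-real members of a web are transversely holomorphic flows, which were classified by Brunella [B] and Ghys [G]. I know of no earlier classification valid in arbitrarily high dimension.

The purpose of this work is to solve the problem for webs in every even dimension $2k\ge8$ (theorem 7.1). Only the torus and the Hopf manifold occur, up to finite coverings, and the universal covering is a global product of transversals of the web. Consequently a bihamiltonian structure in general position over such a base has, after passing to the universal covering of the base, a global Lenard chain which separates its Liouville leaves (corollary 7.1.1).

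Odd dimensions and even dimensions below eight are not treated, and the statement is false in dimension three. Nor do we classify the webs themselves, which involve arbitrary functions even on the torus.

Our main tool is an auxiliary foliation by complex affine curves. Conservation of volume forces almost all its leaves to be planes. Uniformizing them gives a measurable candidate for a transverse affine structure of each non-real member of the web, and the central point is to prove that this candidate is invariant, hence smooth.

Several ingredients are borrowed. Complex values of the parameter belong to the twistor description of webs [Z]. The Beltrami equation has been used to construct eigenfunctions of dispersionless Lax pairs [GSW], and leafwise uniformization is classical [C]. Section 7 is a variant of Fried's theorem (see also [A]), proved here by the mass transport principle of [BLPS].

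The text has eight sections and an appendix. The first gives the structure equations. Sections 2 and 3 study the auxiliary foliation and uniformize its leaves. Section 4, the most technical, compares neighbouring leaves. The transverse affine structure is obtained in section 5 and its holonomy is studied in section 6. The main theorem is proved in section 7, and section 8 contains examples. The facts on quasiconformal maps that we use are stated in the appendix.

## 1. The structure equations

A *Veronese web* on an $n$-manifold $N$ is a family of codimension one foliations $\mathcal W(t)$, $t\in\mathbb R$, locally defined by
$$\gamma(t)=\sum_{j=0}^{n-1}t^j\gamma_j ,$$
where $\gamma_0,\dots,\gamma_{n-1}$ is a coframe. Two such forms differ by a factor independent of $t$. After passing to a double covering we may therefore assume that $\gamma$ is global. The identity $\gamma\wedge d\gamma=0$ is polynomial in $t$, so it holds for complex $t$ too.

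*Until the end of section 7, $N$ is closed and connected, $n=2k$ and $k\ge4$.* We fix a Riemannian metric. The letters $C,c$ denote positive constants which may change from line to line.

Map the unit disc $\mathbb D$ onto the upper half-plane and set
$$\omega(\zeta)=i^{n-1}(1-\zeta)^{n-1}\,\gamma\Big(i\,\frac{1+\zeta}{1-\zeta}\Big)=\sum_{j=0}^{n-1}\zeta^j\eta_j .$$
The $\eta_j$ form a complex coframe with $\bar\eta_j=\eta_{n-1-j}$. Let $e_j$ be the dual frame. The kernel of $\omega(\zeta)$ is spanned by the fields $e_{a+1}-\zeta e_a$. Integrals on $N$ and divergences refer to the density $|\eta_0\wedge\dots\wedge\eta_{n-1}|$.

Since $\omega(e_0)=1$, the forms $\theta=-i_{e_0}d\omega$ and $\alpha=-i_{e_0}d\theta$ are polynomial in $\zeta$ and satisfy
$$d\omega=\theta\wedge\omega,\qquad d\theta=\alpha\wedge\omega. \tag{1.1}$$
For a series in $\zeta$, a subscript $l$ denotes the coefficient of $\zeta^l$.

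**Lemma 1.1.** *Let $P$ be a monic polynomial of degree $k$ with all its roots in $\mathbb D$. Then $\omega \bmod P:T_xN\to\mathbb C[\zeta]/(P)$ is a real isomorphism. In particular the real and imaginary parts of $\omega(\zeta)$ are independent for $\zeta\in\mathbb D$.*

**Proof.** For a real vector $\xi$, the $n-1$ zeros of $\omega(\xi)$ on the Riemann sphere are symmetric with respect to the unit circle. If $P$ divides $\omega(\xi)$ there are at least $2k$ of them, so $\xi=0$. $\square$

Put $\eta=\eta_{k-1}$ and $e=e_{k-1}$. For $1\le j\le k$, let $\mathcal F_j$ be the real distribution $\eta_0=\dots=\eta_{k-j-1}=0$. Its complexification is spanned by $e_{k-j},\dots,e_{k+j-1}$, and $\mathcal F_k=TN$. By (1.1), $\mathcal F=\mathcal F_1$ is a foliation by surfaces, and on its leaves
$$\omega=\zeta^{k-1}(\eta+\zeta\bar\eta),\qquad d\eta=\theta_0\wedge\eta,\qquad d\theta_l=0\quad(l\le k-2). \tag{1.2}$$

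**Lemma 1.2.** *For $0\le a\le k-1$,*
$$\operatorname{div}e_a=(k-1)\,\theta_0(e_a)+k\,\bar\theta_0(e_a)-(k-1-a)\,\theta_{k-1-a}(e).$$

**Proof.** One has $d\omega(e_b,e_c)=\zeta^c\theta(e_b)-\zeta^b\theta(e_c)$, and this polynomial has degree at most $n-1$. Set $\tau=\theta_{n-1-a}(e_{n-1})$.

Taking $b=a+l$ and $c=n-1$, the coefficient of $\zeta^{n-1+l}$ gives $\theta_l(e_{a+l})=\tau$ for $1\le l\le n-1-a$.

Since $\eta_{n-1}=\bar\eta_0$, we also have
$$\bar\theta_0(e_a)=d\eta_{n-1}(e_a,e_{n-1})=\theta_0(e_a)-\tau .$$
Finally
$$\operatorname{div}e_a=\sum_c d\eta_c(e_a,e_c)=(n-1)\theta_0(e_a)-(n-1-a)\tau .$$
These three identities give the formula. $\square$

## 2. Almost every leaf of $\mathcal F$ is complete

On $\hat N=N\times\mathbb C^*$, with fibre coordinate $\rho$, the equation $d\rho+\rho\theta_0=0$ lifts $\mathcal F$ to a foliation by surfaces. On the lifted leaves $\rho\eta$ is closed, so it is the differential of a local coordinate $w$, unique up to translation. The dual field is
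$$Z=\partial_w=\rho^{-1}\big(e-\theta_0(e)\rho\,\partial_\rho-\bar\theta_0(e)\bar\rho\,\partial_{\bar\rho}\big).$$
By lemma 1.2 with $a=k-1$, it is divergence free for the measure $|\rho|^{n-2}dx\,d^2\rho$. Thus the fields $wZ+\bar w\bar Z$, $w\in\mathbb C$, generate a measure preserving local action of $\mathbb C$.

Denote by $(y_x(w),\rho_x(w))$ the time one image of $(x,1)$ under $wZ+\bar w\bar Z$. The image of $(x,c)$ is then $(y_x(w/c),c\rho_x(w/c))$. Write $D_s=\{|w|<s\}$, and let $T_*(x)$ be the largest radius such that $y_x$ is defined on $D_{T_*(x)}$. On this disc $\rho_x\,y_x^*\eta=dw$. Since $d\rho=-\rho\theta_0$,
$$|d\rho_x|\le C|dw|. \tag{2.1}$$
Hence there is $c_0>0$ such that $T_*\ge 2c_0$ and $\frac12\le|\rho_x|\le2$ on $D_{c_0}$. Moreover, if $T_*(x)<\infty$ then $\inf|\rho_x|=0$, for otherwise $(y_x,\rho_x)$ would stay in a compact set and could be extended.

Call $x$ *complete* if $T_*(x)=\infty$. In this case $y_x$ is the universal covering of the leaf through $x$, and all points of this leaf are complete. For $T\ge1$ set
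$$\mu_T(x)=\begin{cases}\min_{|w|\le T}|\rho_x(w)|&\text{if }T<T_*(x),\\ 0&\text{otherwise,}\end{cases}\qquad L_T=\log(2T/\mu_T).$$
By the preceding remarks $\mu_T$ is continuous.

**Lemma 2.1.** *(a) For $0<p<6$ one has $\int_N\mu_T^{-p}\le C_pT^{p/3}$.*

*(b) Almost every $x$ is complete and satisfies $L_T(x)=O(\log T)$ as $T\to\infty$.*

*(c) $\int_N\int_{D_T}|\rho_x(w)|^{-2}\,d^2w\,dx\le CT^2$.*

**Proof.** The subset $\{|\rho|\le2\varepsilon\}$ of $\hat N$ has measure $C\varepsilon^n$. For fixed $w$, the points of $\{1\le|\rho|\le2\}$ which the flow sends into it therefore have measure at most $C\varepsilon^n$. Integrating over $w\in D_{2T}$ and substituting $cw$ for $w$ gives
$$\operatorname{meas}\{(x,w):|w|<\min(T,T_*(x)),\ |\rho_x(w)|\le\varepsilon\}\le CT^2\varepsilon^n. \tag{2.2}$$
If $\mu_T(x)\le\varepsilon\le1$, then by (2.1) one has $|\rho_x|\le C\varepsilon$ on a set of area at least $c\varepsilon^2$. Hence
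$$\operatorname{vol}\{\mu_T\le\varepsilon\}\le CT^2\varepsilon^{n-2}\le CT^2\varepsilon^6 .$$
This gives (a), and also (b) by the Borel–Cantelli lemma with $\varepsilon=1/T$, $T\in\mathbb N$. Finally (c) follows from (2.2). $\square$

We will use freely that a null set meets almost every leaf of $\mathcal F$ in a null set. Integrals $\int_0^w$ of forms are taken along the image of the radius under $y_x$.

## 3. The uniformization of the leaves

Let $x$ be complete and $\zeta\in\mathbb D$. On the plane,
$$y_x^*(\eta+\zeta\bar\eta)=\rho_x^{-1}\big(dw+\zeta(\rho_x/\bar\rho_x)\,d\bar w\big).$$
By (A1) there is a quasiconformal diffeomorphism $W$ of $\mathbb C$, holomorphic in $\zeta$, such that
$$dW=G\;y_x^*(\eta+\zeta\bar\eta)$$
with $G$ nowhere zero. It is unique up to an affine map. Thus $\phi=-d\log G$ is a well defined closed form on the leaf, independent of the base point.

Both $\phi\wedge(\eta+\zeta\bar\eta)$ and $\theta\wedge(\eta+\zeta\bar\eta)$ equal $d(\eta+\zeta\bar\eta)$. Therefore on complete leaves
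$$\theta-\phi=u\,(\eta+\zeta\bar\eta)=U\omega,\qquad U=\zeta^{1-k}u, \tag{3.1}$$
for a function $u(x,\zeta)$ which is measurable in $x$ and holomorphic in $\zeta$. For $\zeta=0$ one has $W=w$ and $G=\rho_x$, so $u_0=0$. By (A3) on $D_{c_0}$, the function $u$ and its first derivatives along $\mathcal F$ are bounded, locally uniformly in $\zeta$.

**Lemma 3.1.** *If $x$ is complete, $|w|\le T$ and $1\le l\le k-1$, then $\big|\int_0^w\phi_l\big|\le CL_T(x)$.*

**Proof.** Let $|\zeta|\le1/2$. By (A3), applied with $y_x(w)$ as base point, $|G(w)|$ is comparable to the diameter of the image under $W$ of the disc with centre $w$ and radius $c_0|\rho_x(w)|$. All these discs lie in $D_{CT}$ and have radius at least $c_0\mu_T$. So (A2) gives
$$\big|\log|G(w)/G(0)|\big|\le CL_T .$$
This bounds the real part of the holomorphic function $\zeta\mapsto\int_0^w\phi$, and hence its Taylor coefficients of positive order. $\square$

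*Let $m$ be the least $l\in\{1,\dots,k-2\}$ such that $u_l$ is not almost everywhere zero, and set $m=k-1$ if there is no such $l$.* Thus $U$ has a pole of order $k-1-m$ at $\zeta=0$. We shall prove in section 5 that $m=k-1$.

For $l<m$ one has $\theta_l=\phi_l$ on almost every leaf. By lemma 3.1 and continuity, at every $x$ with $\mu_T(x)>0$ and for $|w|\le T$,
$$\Big|\int_0^w\theta_l\Big|\le CL_T\quad(1\le l<m),\qquad\Big|\int_0^w\theta_l\Big|\le \frac{CT}{\mu_T}\quad(\text{all }l). \tag{3.2}$$
The second estimate holds simply because $|\eta|=|dw|/|\rho_x|$.

**Lemma 3.2.** *Assume $m\le k-2$ and set $v=u_m$. Then $v(y_x(w))=v(x)\rho_x(w)$ for almost every $x$, and*
$$\int_N\theta_m(e)\,v^{k-1}\bar v^k=\int_N|v|^{2k}.$$

**Proof.** On almost every leaf $\theta_m=\phi_m+v\eta$, so $v\eta$ is closed by (1.2). This means that $v(y_x(w))/\rho_x(w)$ is an entire function of $w$. Its modulus is at most $C/|\rho_x|$. By lemma 2.1(c) and Fatou's lemma, for almost every $x$ its quadratic mean on $D_T$ is bounded along a sequence $T\to\infty$. So it is constant.

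The function $v/\rho$ on $\hat N$ is therefore invariant, and $Y=\{1\le|v/\rho|\le2\}$ is an invariant set of finite measure. The function $g=\overline{(v/\rho)}\,\phi_m(e)/\rho$ is integrable on $Y$, and along an orbit it is a constant times $\partial_w\int\phi_m$.

By Stokes' formula and lemmas 3.1 and 2.1(b), the mean of $g$ over the piece $|w|<T$ of an orbit tends to zero almost everywhere. These means are uniformly integrable and have the same integral as $g$. Hence $\int_Yg=0$. Integrating first in $\rho$, this reads $\int_N\phi_m(e)\,\bar v|v|^{n-2}=0$. Since $\theta_m(e)=\phi_m(e)+v$, the lemma follows. $\square$

## 4. Comparison of neighbouring leaves

### 4.1. The variation of a leaf

For $\xi\in T_xN$, let $J(w)$ and $\dot\rho(w)$ be the derivatives of $y_x(w)$ and $\rho_x(w)$ with respect to $x$ in the direction $\xi$. Set $\lambda=\dot\rho/\rho+\theta_0(J)$, where $\rho=\rho_x(w)$.

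Take a curve $x_t$ tangent to $\xi$ and pull (1.1) back by $(t,w)\mapsto y_{x_t}(w)$. Let $d$ denote the differential in $w$. Using $\omega\equiv\zeta^{k-1}dw/\rho \pmod{\zeta^k}$ on the leaves, and $d\log\rho=-\theta_0$, one obtains
$$d\big(\rho\,\omega(J)\big)\equiv(\theta-\theta_0)\,\rho\,\omega(J)-\zeta^{k-1}\lambda\,dw \pmod{\zeta^k},\qquad d\lambda=\eta_0(J)\,\alpha_0 .$$
In particular $\rho\,\eta_0(J)=\eta_0(\xi)$. Integration along a radius gives
$$\rho\,\omega(J)\equiv\exp\Big(\sum_{l\ge1}\zeta^l\!\int_0^w\theta_l\Big)\,\omega(\xi)-\zeta^{k-1}\!\int_0^w\lambda\,dw\pmod{\zeta^k}, \tag{4.1}$$
$$\lambda=\theta_0(\xi)+\eta_0(\xi)\int_0^w\frac{\alpha_0}{\rho}. \tag{4.2}$$
By lemma 1.1, $\omega(J)\bmod\zeta^k$ determines $J$.

We say that $\mathcal F_j$ is *tame* if, for all $T\ge1$, all $x$ with $\mu_T(x)>0$, all unit vectors $\xi\in\mathcal F_j(x)$ and all $|w|\le T$,
$$|\rho|\,|J|+T|\lambda|\le C\,T\mu_T^{-1}L_T^{\,k}. \tag{4.3}$$

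**Lemma 4.1.** *Let $\mathcal F_j$ be tame and let $V$ be a non-singular local vector field tangent to it. In a flow box of $V$, almost every orbit segment consists of complete points.*

**Proof.** Fix an integer $T$. By (4.3) and (2.1), $|\dot\rho|\le C_T\mu_T^{-2}$. So $\mu_T^3$ is Lipschitz along the segments. If it vanishes somewhere on a segment, the integral of $\mu_T^{-3}$ over that segment diverges. By lemma 2.1(a) this happens only for a null set of segments. $\square$

### 4.2. The invariance of the uniformization

Set $\beta=dU+U\theta-\alpha$. This is a $1$-form with distribution coefficients, meromorphic in $\zeta$, and $d(\theta-U\omega)=-\beta\wedge\omega$.

**Proposition 4.1.** *If $\mathcal F_j$ is tame, then*
$$\beta(e_{a+1}-\zeta e_a)=0,\qquad k-j\le a\le k+j-2. \tag{4.4}$$

**Proof.** By analyticity it suffices to consider a fixed $\zeta$ with $0<|\zeta|\le1/4$. The dilatation $K=(1+|\zeta|)/(1-|\zeta|)$ is then at most $5/3$.

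By lemma 1.1, Frobenius' theorem and the existence of isothermal coordinates, there is locally a complex submersion $z$ with $dz=\kappa\,\omega$. We work on a relatively compact part of its domain. On each leaf of $\mathcal F$, $z$ is a holomorphic coordinate for the conformal structure defined by $\omega$.

At a complete point set $A=W''/W'$, the derivatives being taken with respect to $z$. Then
$$\theta-U\omega=-d\log\kappa-A\,dz ,$$
because the two sides differ by a multiple of $\omega$ and both equal $\phi$ on $\mathcal F$. So $\beta=\kappa\,dA$ on $\ker\omega$.

The bounded function $A$ is holomorphic in $z$ along $\mathcal F$, and $\mathcal F_j$ is the direct sum of $\mathcal F$ and the real distribution $\mathcal F_j\cap\ker\omega$. It therefore suffices to prove that $A$ is constant on almost every orbit segment $x_t$ of a real non-singular field $V$ tangent to $\mathcal F_j\cap\ker\omega$. By lemma 4.1 we may assume that all the $x_t$ are complete.

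Let $F_{t,s}:D_s\to\mathbb D$ be a conformal isomorphism for the structure $y_{x_t}^*\omega$, with $F_{t,s}(0)=0$. Differentiating with respect to $z$ at $w=0$, set
$$q(t,s)=|F_{t,s}'|,\qquad A(t,s)=F_{t,s}''/F_{t,s}'.$$
By the Schwarz lemma $q$ decreases with $s$. By (A4) and Cauchy's estimate, $q(t,s)\le Cs^{-1/K}$ for $s\ge1$. By (A5),
$$|A(t,s')-A(t,s)|\le4q(t,s)\quad(s'\ge s),\qquad |A(x_t)-A(t,s)|\le4q(t,s). \tag{4.5}$$
Hence $A_T(t)=T^{-1}\int_T^{2T}A(t,s)\,ds$ tends to $A(x_t)$ as $T\to\infty$.

The pull-back of $\omega$ by $(t,w)\mapsto y_{x_t}(w)$ is
$$\zeta^{k-1}\rho^{-1}\big(dw+\zeta(\rho/\bar\rho)\,d\bar w\big)+\omega(J)\,dt .$$
Its real kernel is spanned by a field $\partial_t+X$, with $X$ tangent to the $w$-plane and $|X|\le C|\rho||J|$. By (4.3), on $D_{3T}$,
$$|X|\le S(x_t),\qquad S=C\,T\mu_{3T}^{-1}L_{3T}^{\,k}.$$
The flow $H$ of this field from time $t$ to time $t'$ preserves local first integrals of $\omega$, so it is conformal. It fixes $w=0$, because $\omega(V)=0$, and it preserves $z$ near that point.

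Let $t'$ be close to $t$, and put $\Delta=|t'-t|\sup_{[t,t']}S$, so that $2\Delta\le T$. For $T\le s\le 2T$ one has
$$H(D_s)\subset D_{s+\Delta},\qquad H^{-1}(D_{s+\Delta})\subset D_{s+2\Delta}.$$
Apply Pick's inequality (A5) to $F_{t',s+\Delta}\circ H\circ F_{t,s}^{-1}$, and then the Schwarz lemma to the second inclusion. This gives
$$|A(t',s+\Delta)-A(t,s)|\le4\big(q(t,s)-q(t',s+\Delta)\big)\le4\big(q(t,s)-q(t,s+2\Delta)\big).$$
The integral of the last expression over $[T,2T]$ is at most $8\Delta\,q(t,T)$. By (4.5), replacing $s+\Delta$ by $s$ changes the integral of $A(t',\cdot)$ by at most $4\Delta\,q(t',T)$. Therefore $A_T$ is Lipschitz and
$$\Big|\frac{dA_T}{dt}\Big|\le C\,T^{-1-1/K}S(x_t).$$

Since $L_T^k\le C(T/\mu_T)^{1/10}$, lemma 2.1(a) gives $\int_NS\le CT^{3/2}$. The total variation of $A_T$ on a segment, integrated over all segments, is thus at most $CT^{1/2-3/5}$. This is summable over $T=2^i$. So $A$ is constant on almost every segment. $\square$

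**Proposition 4.2.** *$\mathcal F_j$ is tame for $j\le\min(2m,k-1)$. If $m\ge k-2$, then $\mathcal F_k$ is tame too.*

**Proof.** Let $\xi\in\mathcal F_j$ with $j\le2m$. As $\omega(\xi)$ is divisible by $\zeta^{k-j}$, only the coefficients of order at most $2m-1$ of the exponential contribute to (4.1). Each of their monomials contains at most one factor $\int\theta_l$ with $l\ge m$. By (3.2) they are bounded by $CT\mu_T^{-1}L_T^k$.

It remains to bound $\lambda$. If $j<k$ then $\eta_0(\xi)=0$, so $\lambda=\theta_0(\xi)$ by (4.2). This proves the first assertion.

Now let $m\ge k-2$. Since $k\ge4$, one has $m\ge2$ and $2m\ge k$, and $\mathcal F_3$ is tame by the first assertion. By proposition 4.1,
$$\beta(e_{k-1})=\zeta^2\beta(e_{k-3}),\qquad\beta(e_k)=\zeta^3\beta(e_{k-3}).$$
But $\beta$ has at most a simple pole, so its constant term vanishes on $\mathcal F$. That is, on almost every leaf,
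$$\frac{\alpha_0}{\rho}=d\Big(\frac{u_{k-1}}{\rho}\Big)+\frac{u_{k-2}}{\rho}\,\theta_1 .$$
Here $u_{k-2}/\rho$ is zero if $m=k-1$, and is the constant $u_{k-2}(x)$ if $m=k-2$, by lemma 3.2. Now (4.2) and (3.2) give $|\lambda|\le C(\mu_T^{-1}+L_T)$ for almost every $x$. By continuity this holds whenever $\mu_T(x)>0$. $\square$

## 5. The transverse affine structure

We first show that $U$ has no pole.

**Proposition 5.1.** *One has $m=k-1$.*

**Proof.** Suppose $m\le k-2$. Put $b=k-1-m$, $v=u_m$ and $v'=u_{m+1}$, and write $\nabla g=dg+g\theta_0$ for a function $g$. Then
$$\beta=\zeta^{-b}\big(\nabla v+\zeta(\nabla v'+v\theta_1)+\cdots\big)-\alpha .$$
If $\mathcal F_j$ is tame, the leading term of (4.4) gives
$$\nabla v(e_c)=0,\qquad k-j+1\le c\le k+j-1. \tag{5.1}$$
On the other hand $\bar e_b=e_{k+m}$, so lemma 1.2 yields
$$\operatorname{div}(v^{k-1}\bar v^ke_b)=(k-1)v^{k-2}\bar v^k\,\nabla v(e_b)+k|v|^{2k-2}\,\overline{\nabla v(e_{k+m})}-m\,\theta_m(e)\,v^{k-1}\bar v^k. \tag{5.2}$$
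This is valid as soon as the weak derivatives $e_bv$ and $\bar e_bv$ are bounded, which will be the case below. The integral of the left side over $N$ is zero.

*Case $m\ge2$.* By proposition 4.2, $\mathcal F_{m+2}$ is tame. By (5.1) the first two terms on the right of (5.2) vanish. Lemma 3.2 then gives $m\int|v|^{2k}=0$, contrary to the definition of $m$.

*Case $m=1$.* Now $\mathcal F_2$ is tame, so $\nabla v$ vanishes on $e$, $\bar e$ and $e_{k+1}$. Since $b=k-2\ge2$, the form $\alpha$ does not contribute to the coefficient of $\zeta^{1-b}$ in $\beta(e-\zeta e_b)=0$. This coefficient gives
$$\nabla v(e_b)=\nabla v'(e)+v\,\theta_1(e).$$
By lemma 1.2,
$$v^{k-2}\bar v^k\,\nabla v'(e)=\operatorname{div}(v'v^{k-2}\bar v^ke).$$
Integrating (5.2) and using lemma 3.2, we obtain $(k-2)\int|v|^{2k}=0$, again a contradiction. $\square$

**Theorem 5.1.** *There is a smooth family $\Phi(\zeta)$ of closed $1$-forms on $N$, holomorphic in $\zeta\in\mathbb D$, such that $d\omega=\Phi\wedge\omega$, and such that $\Phi=\phi$ on almost every leaf of $\mathcal F$.*

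**Proof.** By proposition 5.1, $U$ is a holomorphic map from $\mathbb D$ to $L^\infty(N)$. By propositions 4.2 and 4.1, equations (4.4) hold with $j=k$. They say that $\Phi=\theta-U\omega$ is closed.

They also form an overdetermined elliptic system for $U$, with smooth coefficients and right-hand sides. Indeed the fields $e_{a+1}-\zeta e_a$ span $\ker\omega$, and no non-zero real covector is proportional to $\omega(\zeta)$, by lemma 1.1. Elliptic estimates, locally uniform in $\zeta$, show that $U$ agrees almost everywhere with a holomorphic map from $\mathbb D$ to $C^\infty(N)$. The last assertion follows from (3.1). $\square$

## 6. The holonomy

Let $\tilde N$ be the universal covering of $N$ and $\Gamma$ its deck group. Integrating from a base point, define on $\tilde N\times\mathbb D$
$$R=\exp\Big(-\int\Phi\Big),\qquad f=\int R\,\omega .$$
The form $R\omega$ is closed, so $f$ is well defined, and it is holomorphic in $\zeta$. For $g\in\Gamma$,
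$$R(gx)=\chi_gR(x),\qquad f(gx)=\chi_gf(x)+b_g ,$$
where $\chi_g$ and $b_g$ are holomorphic on $\mathbb D$ and $g\mapsto\chi_g$ is a homomorphism. By lemma 1.1,
$$\operatorname{dev}=f\bmod\zeta^k:\tilde N\to\mathbb A=\mathbb C[\zeta]/(\zeta^k)$$
is a local diffeomorphism. Set $a(g)=\log|\chi_g(0)|$.

**Proposition 6.1.** *For every $\zeta\in\mathbb D$ there is $p(\zeta)>0$ such that $\log|\chi_g(\zeta)|=p(\zeta)\,a(g)$ for all $g\in\Gamma$.*

**Proof.** Fix $\zeta\ne0$, with dilatation $K$, and $g\in\Gamma$. Represent the conjugacy class of $g$ by an embedded circle, and foliate a tubular neighbourhood of it by parallel circles.

By lemma 4.1, almost every one of these circles consists of complete points. Since $\int_NL_T^k\le CT^{1/2}$, almost every one also satisfies $\oint L_T^k=o(T)$ along $T=2^i$. Choose such a circle, starting on a leaf where $\Phi=\phi$, and lift it to a path $x_t$ from $x_0$ to $x_1=gx_0$.

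Let $Y_t:\mathbb C\to\tilde N$ be the lift of $w\mapsto y_{x_t}(w/R_0(x_t))$ through $x_t$. Then
$$\operatorname{dev}Y_t(w)=\operatorname{dev}x_t+w\,\zeta^{k-1},\qquad Y_1(w)=g\,Y_0(w/\chi_g(0)).$$
Differentiating the first identity in $t$ shows that $R\,\omega(\partial_tY_t)\bmod\zeta^k$ does not depend on $w$.

By continuity, the estimate of lemma 3.1 holds for the $\Phi_l$ at all the $x_t$. Therefore, for $|w|\le cT$,
$$|R_0(Y_t)|\,|\partial_tY_t|\le CL_T(x_t)^k .$$
As in section 4.2, the real kernel of the pull-back of $\omega(\zeta)$ by $(t,w)\mapsto Y_t(w)$ is then spanned by $\partial_t+X$ with $|X|\le CL_T^k$. Its flow preserves $W_t(w)=f(Y_t(w),\zeta)$, and moves points by $o(T)$ between $t=1$ and $t=0$. Hence, for suitable large $s$,
$$\chi_g(\zeta)\,W_0\big(D_{s/|\chi_g(0)|}\big)+b_g(\zeta)=W_1(D_s)\subset W_0(D_{2s}).$$

Since $\Phi=\phi$ on the leaf of $x_0$, the map $W_0$ is a $K$-quasiconformal homeomorphism of $\mathbb C$. By (A2),
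$$\log|\chi_g(\zeta)|\le C+\max\big(Ka(g),\,a(g)/K\big),$$
where $C$ depends only on $K$. Applying this to the powers of $g$ and of $g^{-1}$ shows that $\log|\chi_g(\zeta)|$ lies between $a(g)/K$ and $Ka(g)$.

Both $a$ and $\log|\chi(\zeta)|$ extend to linear forms on $H_1(N,\mathbb R)$, and the inequalities extend by homogeneity and density. So the two forms are positively proportional. $\square$

If $a=0$, every $\chi_g$ has modulus one on $\mathbb D$ and is therefore constant. If $a\ne0$, then $p=\operatorname{Re}B$ for a holomorphic function $B$ with $B(0)=1$, and
$$\chi_g=\varepsilon_g\,e^{a(g)B},\qquad \varepsilon_g\in\mathbb C,\quad|\varepsilon_g|=1. \tag{6.1}$$

## 7. The global product theorem

We first deal with the case $a\neq0$.

**Proposition 7.1.** *If $a\ne0$, then $\operatorname{dev}$ is a diffeomorphism of $\tilde N$ onto the complement of a point in $\mathbb A$.*

**Proof.** Multiplication by $B-1$ is nilpotent on $\mathbb A$, so we can choose a Hermitian norm for which it has norm at most $1/2$. Let $E_s$ be the image of the open unit ball under $e^{sB}$. These ellipsoids increase with $s$, shrink to $0$ as $s\to-\infty$, exhaust $\mathbb A$, and have volume $Ce^{ns}$.

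Set $h=\log|R_0|$, so that $h(gx)=h(x)+a(g)$. By (6.1), $g$ carries $\operatorname{dev}x+E_s$ to $\operatorname{dev}(gx)+E_{s+a(g)}$. Moreover the measure $\nu=e^{-nh}\operatorname{dev}^*(\text{Lebesgue})$ is $\Gamma$-invariant.

By compactness of $N$ there is $c_1$ such that, for each $x$, $\operatorname{dev}$ has an inverse branch through $x$ on $\operatorname{dev}x+E_{h(x)-c_1}$, on whose image $|h-h(x)|\le1$. Call this image the *cell* of $x$. The $\nu$-measure of cells is bounded below.

Say that $y$ is *visible* from $x$ if they are joined by a path which develops into a straight segment. This relation is symmetric, and $\operatorname{dev}$ is injective on the open set $\Omega_x$ of points visible from $x$. For positive integers $T,s$, let $Q_{T,s}$ be the set of pairs $(x,y)$ such that
$$y\in\Omega_x,\qquad\operatorname{dev}y-\operatorname{dev}x\in E_{h(x)+T},\qquad|h(y)-h(x)+s|\le1 .$$
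For fixed $y$, the corresponding points $x$ have $\nu$-measure at most
$$e^{-n(h(y)+s-1)}\operatorname{vol}E_{h(y)+s+1+T}\le Ce^{nT}.$$
Since $Q_{T,s}$ is $\Gamma$-invariant, its measure can be computed with either $x$ or $y$ in a fundamental domain. By Fatou's lemma, almost every $x$ therefore satisfies, for all $T$,
$$\liminf_{s\to\infty}\ \nu\{y:(x,y)\in Q_{T,s}\}<\infty. \tag{7.1}$$

Fix such an $x$. Consider a ray from $\operatorname{dev}x$ whose lift stops at a finite endpoint lying in $\operatorname{dev}x+E_{h(x)+T}$. Along this lift $h\to-\infty$, since otherwise a cell would extend it. Let $y_s$ be its first point with $h=h(x)-s$.

The inverse branches centred at the points between $x$ and $y_s$ patch together on the convex set
$$[\operatorname{dev}x,\operatorname{dev}y_s]+E_{h(y_s)-c_1}.$$
So the whole cell of $y_s$ is visible from $x$, and for large $s$ it is counted in (7.1). Cells belonging to different rays are disjoint for large $s$, because their developed images shrink to different endpoints. Thus only finitely many endpoints lie in any bounded set. In other words, $\operatorname{dev}\Omega_x=\mathbb A-\Sigma_x$, where $\Sigma_x$ is a locally finite union of closed half-lines pointing away from $\operatorname{dev}x$.

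Since $n\ge3$, the set $\tilde N-\operatorname{dev}^{-1}\Sigma_x$ is connected and dense. It contains $\Omega_x$ as an open and closed subset, so it equals $\Omega_x$. A local diffeomorphism which is injective on a dense open set is injective. Hence $\operatorname{dev}$ identifies $\tilde N$ with $\mathbb A-\Sigma$ for a closed set $\Sigma\subset\Sigma_x$.

Choose a second point $x'$ satisfying (7.1), whose image lies on none of the lines supporting $\Sigma_x$. Then $\Sigma\subset\Sigma_x\cap\Sigma_{x'}$ is discrete.

An element $g$ with $a(g)<0$ acts on $\mathbb A$ as a contraction and preserves $\Sigma$. Its fixed point belongs to $\Sigma$, since $\Gamma$ acts freely. The orbit of any other point of $\Sigma$ would accumulate there. So $\Sigma$ is a single point. $\square$

**Theorem 7.1.** *Let $\mathcal W$ be a $C^\infty$ Veronese web on a closed connected manifold $N$ of dimension $2k\ge8$. After replacing $N$ by a finite covering, there is a smooth function $f(x,t)$ on $\tilde N\times\{\operatorname{Im}t>0\}$, holomorphic in $t$, whose differential in $x$ is a nowhere vanishing multiple of $\gamma(t)$, and for which one of the following holds.*

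*(a) $N$ is diffeomorphic to the torus $T^{2k}$, and $df(\cdot,t)$ descends to $N$. For any distinct $t_1,\dots,t_k$, the map*
$$\big(f(\cdot,t_1),\dots,f(\cdot,t_k)\big):\tilde N\to\mathbb C^k$$
*is a diffeomorphism.*

*(b) $N$ is diffeomorphic to $S^1\times S^{2k-1}$, and a generator of $\pi_1(N)$ multiplies $f$ by a holomorphic function $\chi(t)$ with $0<|\chi|<1$. The map above is a diffeomorphism onto $\mathbb C^k-\{0\}$.*

*In both cases repeated values of $t$ are allowed, provided the values of $f$ are replaced by its successive $t$-derivatives.*

**Proof.** We use the parameter $\zeta$ and the function $f$ of section 6. For $P$ as in lemma 1.1, the map $f_P=f\bmod P$ is a local diffeomorphism from $\tilde N$ to $\mathbb C[\zeta]/(P)$. We must determine its image and show that it is injective.

Suppose $a=0$. Then $\Gamma$ acts on $\mathbb A$ by isometries, so $\operatorname{dev}$ induces a flat Riemannian metric on $N$. By Bieberbach's theorem a finite covering of $N$ is a torus with trivial linear holonomy. On it all the constants $\chi_g$ equal $1$. So $df_P$ descends to a coframe of closed forms on a closed manifold, and $f_P$ is a diffeomorphism. This is case (a).

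Suppose $a\ne0$, and choose $g$ with $a(g)<0$. By proposition 6.1, $\chi=\chi_g$ has modulus less than one on $\mathbb D$. Subtracting $b_g/(1-\chi)$ from $f$, we may assume that $f(gx)=\chi f(x)$. Then $\operatorname{dev}$ identifies $\tilde N$ with $\mathbb A-\{0\}$, by proposition 7.1.

By (6.1), multiplication by $\chi$ is the time one map of a linear flow which crosses the unit sphere transversally. Hence $\tilde N/\langle g\rangle$ is diffeomorphic to $S^1\times S^{2k-1}$. Being compact, it is a finite covering of $N$.

The set of those $P$ for which $f_P$ has a zero is open, because $f_P$ is a local diffeomorphism. It is closed, because $\tilde N/\langle g\rangle$ is compact. It does not contain $\zeta^k$, and the space of polynomials $P$ is connected, so it is empty.

Thus $f_P$ induces a local diffeomorphism between the closed manifolds $\tilde N/\langle g\rangle$ and $(\mathbb C[\zeta]/(P)-\{0\})/\langle\chi\rangle$. It follows that $f_P$ is a covering of the simply connected space $\mathbb C[\zeta]/(P)-\{0\}$, and hence a diffeomorphism onto it. This is case (b). $\square$

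**Corollary 7.1.1.** *Let $(\Lambda,\Lambda_1)$ be a $C^\infty$ bihamiltonian structure, everywhere in general position, on a connected manifold $M$ of dimension $4k-1\ge15$. Assume that the leaves of its axis are the fibres of a fibration over a closed manifold $N$. Then:*

*(1) $N$ is finitely covered by $T^{2k}$ or by $S^1\times S^{2k-1}$.*

*(2) On $M\times_N\tilde N$ there is a global Casimir $f(\cdot,t)$ of $\Lambda+t\Lambda_1$, holomorphic for $\operatorname{Im}t>0$. For every such $t_0$, the first $k$ terms of the Lenard chain obtained by expanding $f$ at $t_0$ have exactly the Liouville leaves as level sets.*

*(3) If $M$ is closed, it is finitely covered by a $T^{2k-1}$-bundle over $T^{2k}$ or over $S^1\times S^{2k-1}$. In particular $\pi_1(M)$ is virtually polycyclic.*

**Proof.** The symplectic foliations project onto a Veronese web on $N$, and the pull-back of $\gamma(t)$ spans the kernel of $\Lambda+t\Lambda_1$ [GZ1]. So (1) and (2) follow from theorem 7.1. The Hamiltonian fields of functions on $N$ commute and span the axis, so compact fibres are tori. This gives (3). $\square$

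## 8. Examples

1) *Both cases occur.* On $\mathbb R^n\times\mathbb R^{n-1}$ consider the constant pencil
$$\Lambda+t\Lambda_1=\sum_{j=1}^{n-1}\frac{\partial}{\partial y_j}\wedge\Big(\frac{\partial}{\partial x_j}-t\frac{\partial}{\partial x_{j-1}}\Big).$$
Its web is $\gamma(t)=\sum t^jdx_j$. The pencil is invariant under translations and under the maps $(x,y)\mapsto(\sigma x,\sigma^{-1}y)$. It therefore descends to manifolds fibred over $T^n$ and over $(\mathbb R^n-\{0\})/\langle2\rangle=S^1\times S^{n-1}$.

2) *The webs need not be linear, and real values of $t$ must be excluded.* For any smooth periodic function $g$, set on $T^n$
$$\gamma(t)=dx_0+\big(t-g(x_0)\big)\,d\ell,\qquad\ell=\sum_{j=1}^{n-1}t^{j-1}x_j .$$
This form involves only two functions, so it is integrable, and its coefficients in $t$ form a coframe. For non-real $t$ one may take
$$f=\ell+\int\frac{dx_0}{t-g(x_0)} .$$
If $t$ is a regular value taken by $g$, the components of $\{g=t\}$ are compact leaves of $\mathcal W(t)$ with non-trivial holonomy. So this foliation is not defined by a closed form.

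3) *Dimension three is different.* The cosets of the Borel subgroups of $PSL_2(\mathbb R)$ form a left invariant Veronese web. It descends to the unit tangent bundle of any closed hyperbolic surface.

4) *The hypothesis on the axis in corollary 7.1.1 is needed.* Let $A\in SL_2(\mathbb Z)$ have eigenvalues $\sigma>1$ and $\sigma^{-1}$, and regard each pair $(x_j,y_j)$, $j\ge1$, as eigencoordinates on $T^2$. Restricted to $x_0>0$, the pencil of example 1 descends to the mapping torus of $A\times\dots\times A$ acting on $T^{2n-2}$. This manifold is aspherical and all its finite coverings have first Betti number one. So conclusion (3) fails for it.

## Appendix: The facts used on quasiconformal maps

Let $\nu$ be a smooth function with $|\nu|=1$, let $\zeta\in\mathbb D$, and put $K=(1+|\zeta|)/(1-|\zeta|)$. For (A1)–(A4) see [AB, AIM], and for (A5) see [D].

**(A1)** The equation $W_{\bar w}=\zeta\nu W_w$ has a unique quasiconformal solution on $\mathbb C$ fixing $0$ and $1$. It is a $K$-quasiconformal diffeomorphism. Together with its derivatives, it depends holomorphically on $\zeta$ and continuously on $\nu$, for the $C^\infty$ topology on compact sets. On a disc the same equation has a solution mapping it diffeomorphically onto $\mathbb D$.

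**(A2)** If $W$ is a $K$-quasiconformal homeomorphism of $\mathbb C$ and $D\subset D'$ are discs with radii $r\le r'$, then
$$C^{-1}(r/r')^K\le\frac{\operatorname{diam}W(D)}{\operatorname{diam}W(D')}\le C\,(r/r')^{1/K},\qquad C=C(K).$$

**(A3)** Suppose that each derivative of $\nu$ has a given bound on $D_{c_0}$, and that $|\zeta|\le r<1$. Then $|W_w(0)|$ is comparable to $\operatorname{diam}W(D_{c_0})$, and the first two derivatives of $\log W_w$ at $0$ are bounded, with constants depending only on these data. Indeed, normalize $W(0)=0$ and the diameter to one. By (A2) and interior elliptic estimates these maps form a precompact family in $C^\infty$ near $0$. Their limits are injective solutions of equations of the same kind, and so have non-zero Jacobian.

**(A4)** (Mori.) A $K$-quasiconformal homeomorphism $F$ of $\mathbb D$ with $F(0)=0$ satisfies $|F(w)|\le16|w|^{1/K}$.

**(A5)** (Bieberbach, Pick.) If $g$ is holomorphic and injective on $\mathbb D$, then $|g''(0)/g'(0)|\le4$. If moreover $g(0)=0$ and $g(\mathbb D)\subset\mathbb D$, then $|g''(0)/g'(0)|\le4\,(1-|g'(0)|)$.
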